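# Critical Law of the Commensurate–Incommensurate Transition with Ohmic Dissipation in Mixed-dimensional Optical Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** One-dimensional bosons at half filling, immersed in a Fermi gas, pass under doping from a charge density wave to a dissipative insulator. We study how the soliton density $\delta$ rises above the threshold $\mu_c$. Within the thin-soliton description, we obtain rigorous results at every nonzero Ohmic coupling. For a sufficiently strong dipolar repulsion $U/x^3$, the transition is continuous and $\delta\simeq[(\mu-\mu_c)/4\zeta(3)U]^{1/3}$, with all bath-mediated interactions retained. For short-range repulsion and independently damped solitons, $\delta$ is of order $|\ln(\mu-\mu_c)|^{-3/2}$. This remains a lower bound when the bath-mediated attraction is restored, unless the solitons bind. The power $3/2$ is set by the extreme excursions of a soliton rather than by its typical displacement.

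## I. Introduction

In an anisotropic optical lattice, heavy bosons can be confined to tubes while light fermions remain three dimensional. Malatsetxebarria, Cai, Schollwöck and Cazalilla [1] showed that the fermions then form an Ohmic bath. Their main finding concerns half filling. There the bath reinforces the charge density wave (CDW), and doping produces a dissipative insulator [2] instead of a Luttinger liquid. Without the bath, the density of doped solitons obeys the Pokrovsky–Talapov law $\delta\propto(\mu-\mu_c)^{1/2}$ [3]. Reference [1] argued that dissipation should change this universality class, and left the new one undetermined.

The phases on both sides of the transition have since been studied in detail [4–6]. Recently, Bouverot-Dupuis, Rosso and Foini [7] proposed that the transition is governed by the roughness of a single soliton worldline. For a bath with spectral exponent $s$, their variational calculation, supported by simulations, gives a density exponent $s-1$ for $1<s<3/2$ and zero for $s<1$. The Fermi gas corresponds to the marginal value $s=1$, where a vanishing exponent does not fix the form of the onset. Moreover, one worldline cannot show whether the bath binds solitons to each other. The worldline is also known as a long-range solid-on-solid chain. At the Ohmic point, the rigorous bounds of Coquille, Dario and Le Ny [8] leave its variance anywhere between a constant and a power of its length.

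In this work we treat the Ohmic case at finite soliton density. We prove that the typical displacement of a soliton in imaginary time $\tau$ grows as $\ln\tau$. The usual wandering argument [9] would then give $\delta\sim1/|\ln(\mu-\mu_c)|$. However, this is incorrect: for non-crossing worldlines the power of the logarithm is $3/2$. We also bound the attraction mediated by the bath. This yields the exact leading equation of state for dipolar bosons, one of the two routes to the CDW proposed in Ref. [1].

Several of our tools have earlier origins. Gaussian mixtures were used for polarons and random surfaces in Refs. [8,11,12], and Sellke [12] improved confinement estimates by iteration. We use the relative-entropy form of the Mermin–Wagner argument [13]. The role of rare excursions in entropic repulsion is known for two-dimensional Gaussian surfaces [10]. Absence of binding at strong repulsion was proved for Fröhlich polarons, by a different method, in Ref. [14].

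Section II defines the model, and Sec. III treats one soliton. Section IV derives the equation of state, first for power-law and then for short-range repulsion. Section V summarizes the results and their limits. The longer proofs are in the appendices.

## II. Basic model

### A. Bosonized action

At half filling, one tube is described by [1]

$$
\begin{aligned}
S={}&\int dx\,d\tau\left\{\frac{(\partial_\tau\phi)^2/v+v(\partial_x\phi)^2}{2\pi K}-\frac{g_u}{\pi a_0^2}\cos4\phi\right\}\\
&+\frac{g_D}{2a_0}\int dx\,d\tau\,d\tau'\,\frac{[\cos2\phi(x,\tau)-\cos2\phi(x,\tau')]^2}{(|\tau-\tau'|+\tau_c)^2}.
\end{aligned}\tag{1}
$$

In the CDW, $\cos2\phi\simeq A_0\sigma$ with $\sigma=\pm1$. Doping introduces solitons across which $\sigma$ changes sign. Each carries half a boson.

### B. Effective theory for the solitons

As in Refs. [3,7], we treat dilute solitons as thin, non-crossing lines with continuous positions. Virtual soliton pairs are absorbed into the parameters. This reduction is our physical input, and the proofs concern the resulting model.

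We discretize time in steps of $\tau_c$ and set $\hbar$, $\tau_c$ and the soliton mass to one. The positions obey $0\le X_{1,t}<\dots<X_{N,t}\le\Lambda$ for $t=1,\dots,\beta$, with free ends in time. Let $\sigma_t(x)=(-1)^{\#\{i:X_{i,t}<x\}}$. The action is

$$
S=\frac12\sum_{i,t}(X_{i,t+1}-X_{i,t})^2+\sum_t\sum_{i<j}V(X_{j,t}-X_{i,t})+S_D,\tag{2}
$$

$$
S_D=\sum_{t<t'}J_{t'-t}\int dx\,\mathbf 1[\sigma_t(x)\ne\sigma_{t'}(x)],\qquad J_n=\frac{\alpha}{(n+1)^2}.\tag{3}
$$

Here $\alpha=4g_DA_0^2/a_0>0$ is arbitrary. The potential $V\ge0$ is nonincreasing. Bosons repelling as $C_{dd}/x^3$ give $V\simeq C_{dd}/4x^3$ at large distance.

For one soliton, $S_D$ reduces to the worldline term of Ref. [7],

$$
B[X]=\sum_{t<t'}J_{t'-t}|X_t-X_{t'}|.\tag{4}
$$

In general $S_D\le\sum_iB[X_i]$, with equality if the solitons stay in disjoint intervals. The difference is an attraction, because a point passed by two solitons recovers its original $\sigma$. We call Eqs. (2) and (3) the *full model*. Replacing $S_D$ by $\sum_iB[X_i]$ defines the model with *independent damping*.

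In the partition function $Z$, each Gaussian step is normalized to one. We define

$$
E(N,\Lambda)=-\lim_{\beta\to\infty}\frac{\ln Z}{\beta},\qquad \varepsilon(\ell)=\lim_{N\to\infty}\frac{E(N,N\ell)}N,\tag{5}
$$

with $\beta$ a power of two. All our bounds hold for upper and lower limits alike. The function $\varepsilon(\ell)$ is nonnegative and nonincreasing. The density $\delta(\mu)$ is found by minimizing

$$
\Omega(\delta)=\delta\,[\varepsilon(1/\delta)-\mu],\qquad \Omega(0)=0,\tag{6}
$$

where $\mu$ is measured from the bare rest energy of a soliton.

Below, $c$ and $C$ are positive constants that may change from line to line. They depend only on $\alpha$, and in Secs. IV B and IV C also on $V$. We write $L_T=1+\ln T$.

## III. A single soliton in the Ohmic bath

### A. Typical and extreme displacements

Consider one unconfined soliton on $T$ consecutive times. Let $z_T$ be the average of $e^{-B}$ over independent standard Gaussian steps, and let $P_T$ be the corresponding normalized law. The typical displacement obeys

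$$
c\ln^2n\le\langle(X_{t+n}-X_t)^2\rangle\le C\ln^2n\qquad(2\le n<t\le T-n).\tag{7}
$$

The range $W=\max_tX_t-\min_tX_t$ obeys

$$
P_T(W>H)\le e^{-cH^{2/3}}\qquad\text{for }H\ge CL_T^{3/2}.\tag{8}
$$

We also need to know that large excursions do occur. For $k\ge1$, let $I_k(t)=\{t':|t'-t|<2^k\}$, and suppose that it contains neither the first nor the last time. Fix the path outside $I_k(t)$ arbitrarily. Under the resulting conditional law, for all $x$ and $y>0$,

$$
P(X_t\ge x)\ge\tfrac12\quad\Longrightarrow\quad P(X_t\ge x+y)\ge\tfrac14e^{-Cy^2/k^2}.\tag{9}
$$

Appendix A proves Eq. (8) and the upper bound in Eq. (7). Appendix B proves Eq. (9) and the lower bound.

### B. Energy of confinement

Dropping the terms of $B$ that connect two time blocks gives $z_{T+T'}\le z_Tz_{T'}$. The energy of one soliton is therefore

$$
\varepsilon_1=\lim_{T\to\infty}\frac{-\ln z_T}{T}=\sup_T\frac{-\ln z_T}{T}.\tag{10}
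$$

Let $\varepsilon_{\rm box}(w)\ge\varepsilon_1$ be its energy in an interval of length $w$. Take $T$ a power of two, and use Eq. (8) to choose $H=CL_T^{3/2}\ge1$ with $P_T(W\le H)\ge1/2$. Suppose that $w\ge3H$.

Divide time into blocks of length $T$. Keep only paths for which each block starts in the central unit interval of the box and has range at most $H$. All positions then lie in an interval of length $3H$ inside the box. A step between blocks has weight at least $(2\pi)^{-1/2}e^{-9H^2/2}$. The bath terms joining a block to all later times total at most $3H\sum_{j=1}^T\sum_{n\ge j}J_n\le3\alpha HL_T$. Thus

$$
\varepsilon_1\le\varepsilon_{\rm box}(w)\le\frac{-\ln z_T+CL_T^3}{T}.
$$

This has two consequences. First, isolating a block of time costs little:

$$
z_T\le\exp(-\varepsilon_1T+CL_T^3).\tag{11}
$$

Second, Eq. (10) and the largest $T$ compatible with $w\ge3H$ give, for large $w$,

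$$
\varepsilon_{\rm box}(w)\le\varepsilon_1+e^{-cw^{2/3}}.\tag{12}
$$

Any Ohmic coupling thus removes the zero-point energy $\propto w^{-2}$ that underlies the Pokrovsky–Talapov law.

## IV. The commensurate–incommensurate transition

### A. Bounds on the energy

Confine soliton $i$ to an interval of length $w<\ell$ centered at $(i-\frac12)\ell$. The intervals are disjoint, so $S_D=\sum_iB[X_i]$. In both models, Eq. (12) gives for large $w$

$$
\varepsilon(\ell)\le\varepsilon_1+e^{-cw^{2/3}}+\sum_{k\ge1}V(k\ell-w).\tag{13}
$$

A lower bound for the full model must control the attraction. Appendix C constructs a function

$$
v_*(x)=C\exp(-cx^{1/10}),\tag{14}
$$

depending only on $\alpha$, such that for all $N$, $\Lambda$ and $V$,

$$
E(N,\Lambda)\ge N\varepsilon_1+\inf_{0\le x_1<\dots<x_N\le\Lambda}\Big[\sum_{i<j}V(x_j-x_i)-\sum_{i<N}v_*(x_{i+1}-x_i)\Big].\tag{15}
$$

The retarded many-body attraction can therefore be compensated by a static pair repulsion that decays faster than any power. We have not optimized the exponent $1/10$.

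### B. Dipolar and other power-law repulsions

*Suppose that $x^pV(x)\to U>0$ as $x\to\infty$, with $p>1$, and that $V\ge2v_*$. Then the full model has a continuous transition at $\mu_c=\varepsilon_1$, and*

$$
\delta=\left[\frac{\mu-\mu_c}{(p+1)\zeta(p)U}\right]^{1/p}[1+o(1)]\qquad(\mu\downarrow\mu_c).\tag{16}
$$

For $V=U/x^p$, the condition $V\ge2v_*$ holds above a finite value of $U$. For any $U>0$, it holds after adding a large enough repulsive core of finite range.

To prove Eq. (16), fix $0<\eta<1$. The function $V-v_*$ is asymptotic to $U/x^p$ and is bounded away from zero on bounded intervals. Hence there is an $x_0$ such that

$$
V(x)-v_*(x)\ge\frac{(1-\eta)U}{(x+x_0)^p}\qquad\text{for all }x>0.
$$

The right side is convex and decreasing. For fixed $k$, the $N-k$ distances $x_{i+k}-x_i$ sum to at most $k\Lambda$. Jensen's inequality in Eq. (15) therefore gives

$$
\varepsilon(\ell)\ge\varepsilon_1+(1-\eta)U\sum_{k\ge1}(k\ell+x_0)^{-p}.
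$$

Combining this with Eq. (13) at $w=\sqrt\ell$, we obtain

$$
\varepsilon(\ell)=\varepsilon_1+\zeta(p)U\ell^{-p}[1+o(1)].\tag{17}
$$

Also, $\varepsilon(\ell)>\varepsilon_1$ for every $\ell$, so $\delta=0$ for $\mu\le\varepsilon_1$.

Now let $\Delta\mu=\mu-\varepsilon_1$ be small and positive. The condition $\Omega\le0$ and the monotonicity of $\varepsilon$ force $y=\delta/\Delta\mu^{1/p}$ to remain bounded. On bounded sets, $\Omega/\Delta\mu^{1+1/p}$ converges uniformly to $\zeta(p)Uy^{p+1}-y$. The unique minimum of this function gives Eq. (16).

Without the bath, a tail with $p>2$ is negligible compared with the zero-point energy $\propto\ell^{-2}$. With the bath, the tail determines the transition for every $p$. For dipolar bosons the exponent changes from $1/2$ to $1/3$, and the amplitude involves neither the soliton mass nor $\alpha$.

### C. Short-range repulsion

*Suppose that $V$ decays exponentially or has finite range, including $V=0$. With independent damping, the transition is continuous at $\mu_c=\varepsilon_1$, and for small $\Delta\mu=\mu-\varepsilon_1>0$,*

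$$
\frac{c}{[\ln(1/\Delta\mu)]^{3/2}}\le\delta\le\frac{C}{[\ln(1/\Delta\mu)]^{3/2}}.\tag{18}
$$

*The lower bound also holds in the full model.*

With independent damping, we have for large $\ell$

$$
e^{-C\ell^{2/3}}\le\varepsilon(\ell)-\varepsilon_1\le e^{-c\ell^{2/3}}.\tag{19}
$$

The right inequality is Eq. (13) with $w=\ell/2$, and holds in both models. The left one is proved in Appendix D. By monotonicity, it implies $\varepsilon(\ell)>\varepsilon_1$ for all $\ell$. The condition $\Omega\le0$ requires $\varepsilon(1/\delta)-\varepsilon_1\le\Delta\mu$, which is the upper bound in Eq. (18).

For the lower bound, choose $\delta_1=c[\ln(1/\Delta\mu)]^{-3/2}$ such that $\varepsilon(1/\delta_1)-\varepsilon_1\le\Delta\mu/2$. If $\varepsilon\ge\varepsilon_1$ everywhere, the minimizer satisfies

$$
-\delta\,\Delta\mu\le\Omega(\delta)\le\Omega(\delta_1)\le-\delta_1\Delta\mu/2,
$$

so $\delta\ge\delta_1/2$. In the full model, the remaining possibility is $\varepsilon(\ell)<\varepsilon_1$ for some $\ell$. The solitons then bind, and $\mu_c<\varepsilon_1$. In that case $\min\Omega$ stays below a negative constant as $\mu\downarrow\varepsilon_1$. Since $\Omega\ge-\mu\delta$, the density stays above a positive constant, and the bound again holds.

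The power $3/2$ has a simple meaning. By Eq. (9), a soliton observed for a time $2^k$ reaches a neighbor at distance $\ell$ with probability of at least about $e^{-C\ell^2/k^2}$. The collision rate $2^{-k}e^{-C\ell^2/k^2}$ is largest at $k\sim\ell^{2/3}$. Collisions thus occur long before the typical displacement reaches $\ell$, which requires $k\sim\ell$.

## V. Conclusions

We have obtained critical laws for the doping transition left open in Ref. [1]. For dipolar solitons with sufficiently strong repulsion, the transition is continuous, with exponent $1/3$ and the exact amplitude in Eq. (16). In a trap, within the local density approximation, the density should then leave the half-filled plateau as the cube root of the distance from its edge.

For short-range repulsion, the worldlines of Ref. [7] obey the logarithmic law (18), which differs from the law suggested by their roughness. In the full model we have proved only the lower bound. It excludes any power-law onset of unbound solitons. The matching upper bound would require showing that the entropic repulsion (19) outweighs the bath-mediated attraction, and Eq. (15) is too weak for this. The prefactor in Eq. (18) and the possibility of binding at weak repulsion also remain open.

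## Appendix A: Upper bound on the wandering

We use two standard facts about resistor networks [15]. The effective resistance between two sites is the least power dissipated by a unit current between them. It also equals the variance of their height difference in the associated Gaussian field.

### 1. Random resistors

For every bond $b=(t,t')$, with $J_b=J_{t'-t}$ and $Y=X_t-X_{t'}$, insert

$$
e^{-J_b|Y|}=\frac{J_b}{\sqrt{2\pi}}\int_0^\infty\frac{dr_b}{\sqrt{r_b}}\,e^{-J_b^2r_b/2-Y^2/2r_b}.
$$

Given the $r_b$, the path is Gaussian. Its network consists of these resistors and a chain of unit resistors from the kinetic term.

Fix all resistors except $r_b$, and let $R$ be the resistance across $b$ without it. Integrating out $X$ gives $r_b$ a density proportional to $(r_b+R)^{-1/2}e^{-J_b^2r_b/2}$. Thus $y=\sqrt{r_b+R}$ has density proportional to $e^{-J_b^2y^2/2}$ on $y>\sqrt R$. The ratio of this density to its upper tail is at least $J_b\sqrt{2/\pi}$. If $R\le3\rho$, it follows that

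$$
P(r_b>\rho\mid\text{other resistors})\le e^{-J_b\sqrt{2/\pi}(\sqrt{\rho+R}-\sqrt R)}\le e^{-J_b\sqrt\rho/5}.\tag{A1}
$$

Take $\rho\ge1$. Let $\tilde R(t,t')$ be the resistance between $t$ and $t'$ using only the sites in $[t,t']$. Call $b$ *weak* if $r_b>\rho$ and $\tilde R(t,t'-1)\le\rho$. The second condition involves only shorter bonds and implies $R\le\rho+1$. Applying Eq. (A1) successively, longest bond first, gives for any set $F$ of bonds

$$
P(\text{all bonds of }F\text{ are weak})\le\exp\Big(-\frac{\sqrt\rho}5\sum_{b\in F}J_b\Big).\tag{A2}
$$

### 2. Layers and cells

Let $m\ge32\log_2T$ be a multiple of four, and set $\sqrt\rho=15360\,m/\alpha$. Take $m$ large enough that $\rho\ge8m$.

For a pair with $n=t'-t\ge4m$, let $q\ge1$ be the largest integer with $m2^q\le n/2$. Form $2q$ disjoint layers: the intervals $[t+m2^j,t+m2^{j+1})$ for $0\le j<q$, and their mirror images about $(t+t')/2$. Order them from left to right, and split each into $m$ equal intervals, called cells.

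Choose $m/4$ cells in each of two consecutive layers. The couplings between the two choices sum to at least $\alpha/1024$. For layers on the same side, the sum is at least
$$\alpha\,\frac{(m2^j/4)(m2^{j+1}/4)}{(3m2^j)^2}=\frac{\alpha}{72}.$$
For the middle pair, each choice contains more than $n/32$ sites and each coupling is at least $\alpha/n^2$.

By Eq. (A2), all these bonds are weak with probability at most $e^{-3m}$. There are at most $T^34^m$ choices of pair, layers and cells. Except with probability $T^3e^{-m}$, every such choice is therefore joined by a bond that is not weak. We work on this event.

### 3. Induction on the length

We claim that $\tilde R(t,t')\le\rho$ for all pairs. For $n\le\rho$, the chain alone suffices. Let $n>\rho$ and assume the claim for shorter pairs. Every bond between the layers that is not weak then has $r_b\le\rho$.

Draw an arrow from a cell to a cell of the next layer whenever such a bond joins them. Delete any set of fewer than $m/4$ cells. If $m/4$ cells of one layer can be reached from the first layer, fewer than $m/4$ cells of the next receive no arrow from them. More than $m/2$ undeleted cells of the next layer can then be reached. Hence the last layer remains reachable.

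Menger's theorem states that the largest number of vertex-disjoint paths between two sets equals the smallest size of a separating vertex set. There are thus $m/4$ paths through all the layers with no cell in common.

Send a current $4/m$ along each path. A path uses $2q-1$ bonds and crosses $2q$ cells. Each bond has resistance at most $\rho$, and so does each crossing, by the induction hypothesis. The cells of the first and last layers are single sites. We connect them to $t$ and $t'$ through fewer than $4m$ chain resistors, each carrying current at most one. All these pieces use different resistors, so

$$
\tilde R(t,t')\le4m+\frac m4\Big(\frac4m\Big)^24q\rho\le\frac\rho2+\frac\rho2.
$$

This proves the claim. All conditional variances of $X_t-X_{t'}$ are therefore at most $\rho=Cm^2$, and

$$
P_T(W>H)\le T^3e^{-m}+T^2e^{-H^2/2\rho}.
$$

Taking $m$ to be $H^{2/3}$, rounded up to a multiple of four, gives Eq. (8).

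The argument also applies to a window of $n+1$ times inside a longer path, since additional resistors only decrease $R$. The resistance across the window thus exceeds $Cm^2$ with probability at most $(n+1)^3e^{-m}$, for $m\ge C\ln n$. Summing over $m$ gives the upper bound in Eq. (7).

## Appendix B: Lower bound on the excursions

Here $S$ is the one-soliton action. Call $\gamma_k$ *admissible at level $k$* if there is a profile $h$, supported in $I_k(t)$ and with $h_t=1$, such that

$$
\langle S[X+yh]-S[X]\rangle\le\gamma_ky^2.\tag{B1}
$$

The average is conditional on the path outside $I_k(t)$. The bound must hold for all $y$, all outside paths, and all allowed $t$ and $T$. By further conditioning, a constant admissible at one level is admissible at all higher levels.

The left side of Eq. (B1) is the relative entropy of the law of $X+yh$ with respect to that of $X$. By Pinsker's inequality, the probabilities of any event under these two laws differ by at most $|y|\sqrt{\gamma_k/2}$. Applying this to the event $X_t\le x$ shows that the conditional density of $X_t$ is at most $\sqrt{\gamma_k}$.

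Conversely, density bounds imply Eq. (B1). The term linear in $y$ averages to zero by integration by parts. Each bond leaves $J_b$ times the remainder

$$
|Y+d|-|Y|-d\,\mathrm{sgn}\,Y\ge0,\qquad d=y(h_t-h_{t'}),
$$

whose integral over $Y$ is $d^2$. Its mean is thus at most $d^2$ times the supremum of the density of $Y$.

That supremum is always bounded by a constant. Indeed, given all other positions, $X_t$ feels a potential $(X_t-\text{const})^2$ plus a function with slope at most $2\alpha$. Taking $h$ supported on one site therefore gives a finite $\gamma_1$.

Suppose that $\gamma_k$ is admissible. Center an interval of level $4k$ at time zero, and choose

$$
h_t=\begin{cases}1,&|t|\le4^k,\\ 3-k^{-1}\log_2|t|,&4^k<|t|<8^k,\\ 0,&|t|\ge8^k.\end{cases}
$$

Then

$$
D_n\equiv\sum_t(h_{t+n}-h_t)^2\le\frac C{k^2}\min(n^24^{-k},\,n,\,8^k).
$$

The first bound follows from $D_n\le n^2D_1$ and the third from $D_n\le4\sum_th_t^2$. The second follows from $\sum_t\ln^2[\max(|t+n|,1)/\max(|t|,1)]\le Cn$.

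A contributing bond has an endpoint $t$ with $h_t\neq0$, and $I_k(t)\subset I_{4k}(0)$. If its length is at least $2^k$, the other endpoint lies outside $I_k(t)$. Conditioning on the path outside $I_k(t)$ bounds the density of $Y$ by $\sqrt{\gamma_k}$. For shorter bonds we use the constant bound. The left side of Eq. (B1), divided by $y^2$, is then at most

$$
\frac{D_1}2+C\sum_{n<2^k}J_nD_n+\sqrt{\gamma_k}\sum_nJ_nD_n\le C\left(\frac1{k^2}+\frac{\sqrt{\gamma_k}}k\right)\equiv\gamma_{4k}.
$$

The numbers $x_k=k^2\gamma_k$ obey $x_{4k}=16C(1+\sqrt{x_k})$, so they remain bounded along $k=1,4,16,\dots$ Hence $\gamma_k=C/k^2$ is admissible at every level.

The resulting density bound $C/k$, with $k=\lfloor\log_2n\rfloor$, gives the lower bound in Eq. (7). Finally, suppose that an event has probability at least $1/2$ under the shifted law and probability $P$ under the original law. The relative entropy is then at least $\frac12\ln(1/P)-\ln2$. Thus $P\ge\frac14e^{-2\gamma_ky^2}$, which proves Eq. (9).

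## Appendix C: Bound on the bath-mediated attraction

Let $g_{i,t}=X_{i+1,t}-X_{i,t}$. It suffices to find $v\le v_*$ such that the full model with potential term $\sum_{i,t}v(g_{i,t})$ has energy at least $N\varepsilon_1$. Equation (15) follows by bounding the rest of the potential by its infimum at each time.

### 1. Cutting the time axis

Bisect the $\beta$ times repeatedly. An interval of level $k$ contains $2^k$ times. Call the pair $(i,I)$ *mixed* if $\max_IX_i\ge\min_IX_{i+1}$. This never happens at level zero. Say that $I$ is *cut* for soliton $i$ if $(i-1,I)$ or $(i,I)$ is mixed.

The set $\mathcal C_i$ of cut intervals contains the parent of each of its members. The maximal uncut intervals, called *leaves*, partition the time axis.

Suppose that $t$ and $t'$ lie in one leaf of soliton $i$. At both times, all solitons $j<i$ lie to the left of the segment between $X_{i,t}$ and $X_{i,t'}$, and all $j>i$ lie to its right. Thus $\sigma_t\ne\sigma_{t'}$ on this segment, and such segments are disjoint for different $i$. Writing $B_I$ for Eq. (4) restricted to $I$, we obtain

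$$
S_D\ge\sum_i\sum_{\text{leaves }I}B_I[X_i].\tag{C1}
$$

### 2. The cost of the cuts

Let $W_I[X]$ be the range on $I$. Set $H_k=(8\kappa k^5)^2$, with $\kappa$ fixed below. If $(i,I)$ is mixed, then $g_{i,t}\le W_I[X_i]+W_I[X_{i+1}]$ throughout $I$. Either all these gaps are at most $2H_k$, or one of the ranges exceeds $H_k$. Therefore

$$
1\le2^{-k}\sum_{t\in I}\mathbf 1[g_{i,t}\le2H_k]+\frac{\sqrt{W_I[X_i]}+\sqrt{W_I[X_{i+1}]}}{8\kappa k^5}.
$$

Multiply by $2\kappa k^3$ and sum over mixed pairs. Each mixed pair produces two cuts, and each cut comes from one or two mixed pairs. Hence

$$
\kappa\sum_i\sum_{I\in\mathcal C_i}k^3\le\sum_{i,t}v(g_{i,t})+\sum_i\sum_{I\in\mathcal C_i}\frac{\sqrt{W_I[X_i]}}{2k^2},\tag{C2}
$$

where $k$ is the level of $I$ and

$$
v(x)=2\kappa\sum_{k\ge1}k^32^{-k}\,\mathbf 1[x\le2H_k]\le Ce^{-cx^{1/10}}\equiv v_*(x).
$$

Let $\xi_I$ be the step leading into a leaf $I$, with $\xi_I=0$ for the first leaf. The range on a cut interval is at most the sum of $W_I+|\xi_I|$ over its leaves. The square root is subadditive, each leaf has at most one ancestor per level, and $\sum_k1/2k^2<1$. The last term in Eq. (C2) is therefore at most

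$$
\sum_i\sum_{\text{leaves }I}\big(\sqrt{W_I}+\sqrt{|\xi_I|}\big).\tag{C3}
$$

### 3. Summation over the cuts

Insert Eqs. (C1)–(C3) into $Z$ and sum freely over the sets $\mathcal C_i$. Drop all constraints except $0\le X_{i,1}\le\Lambda$. The Gaussian steps are independent, so the resulting upper bound factorizes over solitons and leaves. By Eqs. (8) and (11), a leaf of level $j$ contributes at most

$$
z_{2^j}\,\big\langle e^{\sqrt W}\big\rangle_{P_{2^j}}\big\langle e^{\sqrt{|\xi|}}\big\rangle\le\exp[-\varepsilon_12^j+C_1(j+1)^3],
$$

where $\xi$ is a standard Gaussian variable. The constant $C_1$ does not depend on $\kappa$, and we choose $\kappa=2C_1+2$.

Unless it is the whole time axis, a leaf has a cut parent of level $j+1$. Each parent has at most two leaves as children. After the factors $e^{C_1(j+1)^3}$ are absorbed, every cut therefore retains a weight at most $e^{-2}$.

The sets $\mathcal C_i$ with $m$ members are rooted binary trees, of which there are at most $4^m$. Since $\sum_m(4/e^2)^m<3$,

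$$
Z\le\left[3\Lambda\,e^{-\varepsilon_1\beta+C_1(1+\log_2\beta)^3}\right]^N.
$$

Letting $\beta\to\infty$ gives $E\ge N\varepsilon_1$, as required.

## Appendix D: Entropic repulsion

Consider independent damping with $\Lambda=N\ell$, and drop $V\ge0$. Then $Z\le(\Lambda z_\beta)^NP(\mathcal A)$. Here $P$ describes independent solitons with uniform starting points in $[0,\Lambda]$, and $\mathcal A$ is the event that they remain ordered and inside the box.

Choose disjoint intervals $I_k(t_a)$ avoiding the first and last times. Their number $M$ can be taken to be at least $\beta2^{-k-1}-1$. Let $P_0=\frac14e^{-C\ell^2/k^2}$ be the bound in Eq. (9) for $y=4\ell$. Put $\lambda=P_0/2\le1/8$ and

$$
f_{i,a}=\mathbf 1[g_{i,t_a}>0]\,e^{-\lambda(g_{i,t_a}/\ell-1)},\qquad1\le i<N.
$$

On $\mathcal A$ the gaps sum to at most $N\ell$, so $\prod_if_{i,a}\ge e^{-\lambda}$ for each $a$.

Condition on $X_{i+1}$ and on $X_i$ outside $I_k(t_a)$. If $g_{i,t_a}\le4\ell$ with probability at least $1/2$, Eq. (9) shows that $g_{i,t_a}\le0$ with probability at least $P_0$. In that case

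$$
\langle f_{i,a}\rangle\le e^\lambda(1-P_0)\le e^{-\lambda}.
$$

Otherwise,

$$
\langle f_{i,a}\rangle\le\tfrac12(e^\lambda+e^{-3\lambda})=e^{-\lambda}\cosh2\lambda\le e^{-\lambda/2}.
$$

These bounds are uniform in the conditioning. We can therefore average $\prod_{i,a}f_{i,a}$ over $X_1$, one interval at a time, then over $X_2$, and so on. This gives

$$
P(\mathcal A)\le\exp\{M\lambda-M(N-1)\lambda/2\}.
$$

Letting $\beta\to\infty$ and then $N\to\infty$, we find

$$
\varepsilon(\ell)-\varepsilon_1\ge2^{-k-5}e^{-C\ell^2/k^2}.
$$

The choice $k=\lceil\ell^{2/3}\rceil$ proves the left inequality in Eq. (19).
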